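# Completeness of the non-equilibrium thermodynamic description of semiconductor junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The solvability of the one-dimensional junction model of Gomila and Rubí is studied for bipolar systems with surface states, recombination and arbitrary bias. For constant diffusion coefficients, the second law at the interface is shown to keep the densities bounded, however fast the interfacial currents grow. A unique positive solution exists for all times if the surface entropy production is also superlinear in the currents. This condition cannot be weakened to a linear bound: a smooth law obeying the equilibrium condition, the second law and Onsager's symmetry can deplete the junction in a finite time. Global solvability is also obtained for degenerate semiconductors with constant mobilities, including interfacial reactions of any order.

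## I. Introduction

The drift-diffusion equations describe a device only after the laws of its junctions have been given. Gomila and Rubí [1] derived the general form of these laws from non-equilibrium thermodynamics. The interfacial currents are nonlinear functions of the jumps in the electrochemical potentials, restricted by the equilibrium condition, the second law and Onsager's symmetry. They argued heuristically, for unipolar systems, that the model is *complete*, meaning that it determines a solution once these functions and the conditions far from the junction are specified. It is natural to ask for which of the allowed laws this is true.

The rigorous theory gives partial answers. Glitzky [2] proved existence and uniqueness for active interfaces with a specific kinetics, made of thermionic emission and trap reactions. Disser and Rehberg [3] allowed general interfacial recombination, locally in time. Without an electric field, global bounded solutions are known for a single diffusing quantity [4] and for polynomial rates with a triangular structure [5]. The work closest to our question is that of Hopf and Tang [6]. They treat entropy-dissipating transmission laws of arbitrary growth, regular at zero density, with no field and no surface states. Their global solutions are renormalised ones, which are not shown to be bounded and are known to be unique only while a strong solution exists.

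These works cover more than one space dimension. We stay in the one-dimensional setting of [1], where we obtain global, bounded and unique solutions with no growth restriction on the transmission law. The self-consistent field, surface states and laws singular at zero density are included. We also find that the three restrictions of [1] do not imply completeness, and we give a fourth one which does.

Some ingredients of the proof are known. The free energy estimate follows Gajewski and Gröger [7]. Linear diffusion on a half-line reduces to an equation of order one half in time for the boundary value [8], and such equations admit convex Lyapunov functions [9]. Backward heat kernels are standard weights in blow-up theory [10]. Our main step is to weight the entropy balance with a different kernel for each carrier, each side and each *level of the density*, the last in the spirit of kinetic formulations [11]. All these kernels coincide at the junction, so the unknown law enters only through its entropy production.

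Section II describes the junction. Section III states the results and derives the upper bounds. Section IV proves completeness and gives the counterexample and some applications. Section V contains the conclusions, and local solvability is treated in the appendix.

## II. Macroscopic description of the junction

The device occupies $-L^-\le y\le L^+$, with the junction at $y=0$. On each side we use the distance $x=|y|$ and count currents as positive away from the junction. The index $i=(k,\pm)$ labels electrons ($k=1$, $q_i=-1$) and holes ($k=2$, $q_i=1$) on the two sides. The thermal energy and the elementary charge are taken as units. The letters $C$ and $c$ denote positive constants, and $f_+$, $f_-$ are the positive and negative parts of $f$.

i) *Bulk equations.* On $0<x<L_i$ we have

$$
\partial_t n_i+\partial_xJ_i=-R,\qquad J_i=-m_i\,\partial_x(\mu_i+q_iV)=-D_i\,\partial_xn_i+b_im_i . \tag{1}
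$$

Here $\mu_i$, $m_i$ and $D_i=m_i\mu_i'$ are functions of $n_i$, and $b_i=-q_i\partial_xV$. The potential satisfies

$$
-\partial_y(\epsilon\,\partial_yV)=N_d+n_2-n_1+q^s\delta(y), \tag{2}
$$

with $\epsilon>0$ constant on each side and a bounded doping $N_d$. As the conditions far from the junction we take Ohmic contacts: $n_i(L_i,t)=n_i^c>0$, $V(-L^-)=0$ and $V(L^+)=U(t)$, where $U$ is any continuous function.

We assume that $\mu_i(n)-\ln n$ and $D_i(n)>0$ are of class $C^2$ on $[0,\infty)$, and that

$$
\mu_i''\le0,\qquad n\mu_i'\ge1,\qquad 0\le nD_i'\le D_i,\qquad m_i\le Cn . \tag{3}
$$

A non-degenerate semiconductor with constant mobility satisfies (3), and its $D_i$ is constant. A degenerate one with constant mobility also satisfies (3). In that case $n$ is proportional to the Fermi integral $\mathcal F_{1/2}=\mathcal F$, which is convex and log-concave, so that $n\mu'=\mathcal F/\mathcal F'\ge1$ and $nD'/D=1-\mathcal F\mathcal F''/\mathcal F'^2\in[0,1]$.

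The recombination rate $R=R^\pm(n_1,n_2)$ is locally Lipschitz, is non-negative when $n_1n_2$ is large enough, and obeys

$$
-C(1+n_1+n_2)\le R\le Cn_1n_2(1+n_1+n_2). \tag{4}
$$

This covers Shockley–Read–Hall, radiative and Auger processes, as well as the case $R=0$ of [1].

ii) *Surface equations.* Let $u_i(t)=n_i(0,t)$. The surface has a state $s\in O\subset\mathbb R^r$, a free energy $g\in C^2(O)$ and a charge $q^s=q_0^s+\zeta\cdot s$, with $q_0^s$ and $\zeta$ constant. The state evolves by $\dot s=\sigma(u,s)$. We allow two descriptions.

(S1) *Excess densities.* Here $O=\mathbb R^r$, $g\to\infty$ as $|s|\to\infty$, and $\sigma=-Bj$, where $B$ is a constant matrix and $j$ is the vector of interfacial currents. The value $r=0$ means that there are no surface states.

(S2) *Discrete trap levels.* Here $O=\prod_a(0,S_a)$, $g$ is Hölder continuous of exponent $3/4$ on $\overline O$, and

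$$
-C(1+|u|^2)\,s_a\le\sigma_a\le C(1+|u|^2)(S_a-s_a). \tag{5}
$$

This includes Fermi occupation of the levels with the usual capture and emission rates. Equation (5) restricts only the exchange with the traps.

iii) *Boundary conditions.* At the junction $J_i(0,t)=j_i(u,s)$. We call the law $(j,\sigma)$ *admissible* if it is locally Lipschitz on $(0,\infty)^4\times O$, is of type (S1) or (S2), conserves charge and obeys the second law:

$$
q\cdot j+\zeta\cdot\sigma=0,\qquad P\equiv-\sum_ij_i\,\mu_i(u_i)-\nabla g\cdot\sigma\ \ge0 . \tag{6}
$$

The model of [1] corresponds to $s=(n_1^s,n_2^s)$, $\partial g/\partial s_k=\mu_k^s$ and $\sigma_k=-j_k^+-j_k^-$. The quantity $P$ is then its surface entropy production. Equation (6) also permits recombination at the interface.

The initial densities are positive, Lipschitz and equal to $n_i^c$ at the contacts, and $s(0)\in O$. A *solution* has positive continuous densities with $\partial_xn_i\in L^2$ on compact time intervals, and $s\in C^1$ with values in $O$. Equation (1) holds in the weak form

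$$
\langle\partial_tn_i,\chi\rangle=\int(J_i\,\partial_x\chi-R\chi)\,dx+j_i\,\chi(0),\qquad \chi\in H^1,\quad\chi(L_i)=0. \tag{7}
$$

The appendix shows that there is a unique solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, the values of $(n,s)$ do not stay in any compact subset of $(0,\infty)^4\times O$. We call the model complete if $T^*=\infty$ for all data.

## III. Thermodynamic bounds for the junction

### A. Basic results

We first state the results and then derive them. The law is always assumed admissible.

**Theorem 1.** *Let the $D_i$ be constant. For every finite $T_1$ the densities are bounded for $t<\min(T_1,T^*)$. The bound does not depend on the law, except through the matrix $B$ in (S1) or the constant in (5).*

**Theorem 2.** *Let the $D_i$ be constant. Suppose that, for every $\eta>0$,*

$$
|j|\le\eta P+C_\eta \tag{8}
$$

*when $u$ ranges over a bounded subset of $(0,\infty)^4$ and $s$ over a compact subset of $O$, with $C_\eta$ depending on these sets. Then the model is complete.*

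Condition (8) does not limit the growth of the currents at high densities. It holds trivially if they stay bounded as the densities vanish.

**Theorem 3.** *There is an incomplete model with constant $D_i$ whose law is smooth, has the form proposed in [1], satisfies the three restrictions imposed there, and obeys $|j|\le C(1+P)$.*

**Theorem 4.** *Let the $D_i$ depend on the density as in (3), and let $j$ be locally Lipschitz on $[0,\infty)^4\times O$. The model is complete if either*

*a) $|j|\le Ce^{C|u|}$, uniformly for bounded $s$, or*

*b) $j_k^++j_k^-=0$ for $k=1,2$, with any growth.*

### B. Entropy production and upper bounds

Fix $T_1$ and an interval $I=[0,T_2]$ with $T_2<\min(T_1,T^*)$. The constants below do not depend on $T_2$. In this subsection the $D_i$ may depend on the density.

i) *Free energy.* Let $h_i$ be the primitive of $\mu_i$ with minimum value $1$. From (3),

$$
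\ln n-C\le\mu_i\le C(1+n),\qquad n\,[1+(\ln n)_++(\mu_i)_+]\le Ch_i .
$$

The last inequality uses concavity, in the form $\int_1^n\mu\ge(n-1)[\mu(1)+\mu(n)]/2$ for $n\ge1$.

Write $V=V_0+V_1$, where $V_1$ is generated by $n_2-n_1+\zeta\cdot s\,\delta(y)$ and vanishes at the contacts. The gradient of $V_0$ is bounded by the data. Let $p_i(x)=\mu_i(n_i^c)x/L_i$ and

$$
F=\sum_i\int(h_i-p_in_i)\,dx+\frac12\int\epsilon\,(\partial_yV_1)^2dy+g(s).
$$

We use $\chi_i=\mu_i-p_i+q_iV_1$ in (7). The terms containing $V_1(0)$ cancel by charge conservation, and we obtain

$$
\dot F+P=\sum_i\int J_i\,\partial_x\chi_i\,dx-\sum_\pm\int R\,(\mu_1+\mu_2-p_1-p_2)\,dx .
$$

Since $J_i=-m_i\partial_x(\chi_i+p_i+q_iV_0)$, we have $J_i\partial_x\chi_i\le Cm_i\le Ch_i$. Where $R>0$, the recombination term is at most

$$
C(1+n_1+n_2)\,n_1n_2\,(C-\ln n_1n_2)_+\le C(1+n_1+n_2).
$$

Where $R<0$, the smaller density is bounded. The term is then at most $C(1+n)[1+\mu(n)_+]$, with $n$ the larger density. Thus $\dot F\le C\sum_i\int h_i\le C(F+C)$, and Gronwall's inequality gives

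$$
\sum_i\int h_i(n_i)\,dx+|s|+\max_i\|b_i\|_\infty\le C . \tag{9}
$$

The bound on $b_i$ follows by integrating (2) once.

ii) *Scales.* Fix $T\in I$ with $T>0$. In case (S1) set $\lambda=\nabla g(s(T))$ and $c_i=(B^{\mathsf T}\lambda)_i$. In case (S2) set $\lambda=0$ and $c_i=0$. By (9) the $c_i$ are bounded. Choose a constant $M_0$ larger than $2$, $1/L_i$, $D_i(0)^{-1/2}$, the initial densities and all possible values of $\mu_i^{-1}(c_i)$. Define

$$
M_i=\max\Big(M_0,\max_{x,\,t\in I}n_i\Big),\qquad D_i^*=D_i(M_i),\qquad Y=\max_iM_i\sqrt{D_i^*}\ \ge1 .
$$

We have $M_i\le CY$, so it suffices to bound $Y$. Equation (3) gives $D_i^*\le CM_i$ and $D_i(M_i/4)\ge D_i^*/4$. We will work on the short interval $t_0\le t<T$, where

$$
t_0=\max(0,T-Y^{-2}),\qquad\theta=T-t\le Y^{-2}.
$$

iii) *Weighted balance.* Consider one species and drop its index. Given a level $v_*\ge0$ and a centre $x_0$, let

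$$
d(v)=D(\max(v,v_*)),\qquad \rho(v,x,t)=\theta^{-1/2}\exp\Big[-\frac{(x-x_0)^2}{4d(v)\theta}\Big].
$$

Then $\rho_t+d\rho_{xx}=0$ and $\rho_v\ge0$, with $\rho_v=0$ for $v<v_*$. We introduce

$$
\psi(v,x,t)=\gamma(x)\,w(v)\,\rho(v,x,t),\qquad \mathcal E(t)=\int_0^L\!\!\int_{v_*}^{n(x,t)}\psi\,dv\,dx .
$$

Three choices will be used. The number $\Lambda$ records the size of $w$.

| Choice | $w(v)$ | $v_*$ | $x_0$ | $\gamma(x)$ | $\Lambda$ |
|---|---|---|---|---|---|
| 1 | $\mu-c_i$ or $(\mu-c_i)_+$ | $\mu^{-1}(c_i)$ | $0$ | $(1-x^2/L^2)^2$ | $M$ |
| 2 | $(v-M/2)_+/M$ | $M/2$ | interior | $1$ | $1$ |
| 3 | $1$ | $0$ | $0$ | $(1-x^2/L^2)^2$ | $1$ |

Choice 2 is made only when $n\le M/2$ at both ends. In each case $w$ is non-decreasing and $(v-v_*)w\ge0$. It follows that $\mathcal E\ge0$ and $\psi_v=\gamma(w'\rho+w\rho_v)\ge0$.

Now test (7) with $\psi(n,x,t)$. The current contributes $J(\psi_x+\psi_vn_x)$, and

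$$
J\psi_vn_x\le\frac{b^2m^2}{4D}\,\psi_v,\qquad -Dn_x\psi_x=-\frac{d}{dx}\int_{v_*}^nD\psi_x\,dv+\int_{v_*}^nD\psi_{xx}\,dv .
$$

The total derivative gives no boundary term for any of the three choices. Hence

$$
\dot{\mathcal E}\le j\,\psi(u,0,t)+\int\!\!\int_{v_*}^n\gamma w\,(D-d)\,\rho_{xx}\,dv\,dx+\int\mathcal R\,dx, \tag{10}
$$

where

$$
\mathcal R=\int_{v_*}^nDw\,(2\gamma'\rho_x+\gamma''\rho)\,dv+|b\,m\,\psi_x|+\frac{b^2m^2}{4D}\psi_v-R\psi .
$$

The middle term of (10) vanishes if $D$ is constant or if $w\ge0$. Otherwise it involves only the levels $v<v_*$, where $d$ is constant. It is then at most $C/\theta$, because $\int_0^{v_*}|w|\,dv\le C$ and $\int|\rho_{xx}|\,dx\le C/\theta$.

To estimate $\mathcal R$, let $\bar\rho=\theta^{-1/2}\exp[-(x-x_0)^2/(8D^*\theta)]$. For $v\le M$,

$$
\rho+\theta^{1/2}|\rho_x|+|(x-x_0)\rho_x|+v\rho_v\le C\bar\rho,\qquad\int\bar\rho\,dx\le C\sqrt{D^*},
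$$

where we have used $vd'\le d$. We also have $|\gamma'|\le Cx$ and

$$
w\le C\Lambda,\qquad vw_-\le C,\qquad\int_0^M|w|\,dv+\frac{w'm^2}{D}\le CM\Lambda .
$$

The first term of $\mathcal R$ is therefore at most $CD^*M\Lambda\bar\rho$, and the next two are at most $CM\Lambda\theta^{-1/2}\bar\rho$. By (4), the last one is at most $CY\Lambda\bar\rho$ where $R<0$. Where $R>0$ it can be positive only for choice 1, and it is then at most $CY^2\bar\rho$. We integrate over a time not longer than $Y^{-2}$, and use $M\sqrt{D^*}\le Y$ and $D^*\le CM$. This gives

$$
\int_{t_0}^T\!\!\int\mathcal R_+\,dx\,dt\le C\Lambda . \tag{11}
$$

Finally, continuity of $n$ implies, for $x_0=0$,

$$
\lim_{t\to T}\mathcal E(t)=\sqrt\pi\int_{v_*}^{n(x_0,T)}w\sqrt d\;dv . \tag{12}
$$

For an interior centre the limit is twice this expression.

iv) *Location of the maximum.* Take the species for which $M\sqrt{D^*}=Y$. We claim that

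$$
\text{either }M\le C,\quad\text{or }u(T)>M/2\text{ for some }T\in I. \tag{13}
$$

Suppose that $M>2M_0$ and that $u\le M/2$ throughout $I$. Then $n=M$ at an interior point $(x_0,T)$ with $T>0$, and we use choice 2. The first two terms of (10) vanish, and the limit (12) is at least $cY$. If $t_0=0$, then $\mathcal E(t_0)=0$. Otherwise $\rho\le Y$ at $t_0$, and (9) gives

$$
\mathcal E(t_0)\le Y\int_{n>M/2}n\,dx\le CY/\ln M .
$$

Thus $cY\le CY/\ln M+C$. Since $Y\ge cM$, this bounds $M$ and proves (13).

v) *Surface term.* Use choice 1 with $w=\mu_i-c_i$ for all four species. At the junction every kernel equals $\theta^{-1/2}$, whatever the density and the diffusion coefficient. By (6), the boundary terms in (10) add up to

$$
\theta^{-1/2}\sum_ij_i(\mu_i-c_i)=-\theta^{-1/2}\,(P+\dot\Gamma),
$$

where

$$
\Gamma(t)=g(s(t))-g(s(T))-\lambda\cdot[s(t)-s(T)].
$$

We show that

$$
|\Gamma(t)|\le C(Y^2\theta)^{3/4}. \tag{14}
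$$

In case (S2) this follows from $|\sigma|\le CY^2$ and the Hölder continuity of $g$.

In case (S1), test (7) on $[t,T]$ with $\chi=(1-x^2/a^2)_+^2$, where $a=\sqrt{D_i^*\theta}\le1/M_i\le L_i$. Integrate the diffusion term by parts, and use $\int_0^nD_i\,dv\le M_iD_i^*$ and $|R|\le CM_iY^2$. We find

$$
\Big|\int_t^Tj_i\,dt'\Big|\le CM_i\Big(a+\frac{D_i^*\theta}{a}+\theta+Y^2\theta a\Big)\le CY\sqrt\theta .
$$

Since $\dot s=-Bj$, the same bound holds for $|s(t)-s(T)|$. Taylor's formula gives $|\Gamma|\le CY^2\theta$, which implies (14) because $Y^2\theta\le1$.

An integration by parts using (14) now gives $|\int_{t_0}^{t'}\theta^{-1/2}\dot\Gamma\,dt|\le CY$ for all $t'\in[t_0,T)$. Moreover $\mathcal E_i(t_0)\le CY$. This follows from (9) and $\rho\le Y$ if $t_0>0$, and from the boundedness of the initial data if $t_0=0$. Adding the inequalities (10), we arrive at the main estimate,

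$$
\sum_i\mathcal E_i(t')+\int_{t_0}^{t'}\frac{P\,dt}{\sqrt{T-t}}\le CY+C_1\ln\frac1{T-t'}\,, \tag{15}
$$

in which $C_1=0$ if the $D_i$ are constant.

### C. Particular cases

#### 1. Constant diffusion coefficients

We let $t'\to T$ in (15). By (12), for every $i$ and $T$,

$$
\int_0^{u_i(T)}(\mu_i-c_i)_+\sqrt{D_i}\;dv\le CY . \tag{16}
$$

In the second alternative of (13), the levels $M/4<v<M/2$ contribute at least $cY(\ln M-C)$ to the left side. Hence $M\le C$ in both alternatives, and so $Y\le C$. This proves Theorem 1.

Equation (15) also provides a fixed $\tau>0$ such that, for all $T<\min(T_1,T^*)$,

$$
\int_{(T-\tau)_+}^T\frac{P\,dt}{\sqrt{T-t}}\le C . \tag{17}
$$

#### 2. Degenerate semiconductors

Under hypothesis a) of Theorem 4, we apply (15) up to $t'=\max(t_0,T-e^{-KY})$, with a constant $K$ to be chosen. This gives $\sum_i\mathcal E_i(t')\le C(1+K)Y$.

At time $t'$ we replace $w$ by $w_+$. This does not increase $\mathcal E_i$, and it removes the middle term of (10). The boundary term contributes at most $CYe^{CY}e^{-KY/2}$ on $[t',T)$, which is bounded once $K$ is fixed large enough. Thus (16) holds again, and $Y\le C$ follows as before.

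#### 3. No surface states

Under hypothesis b) of Theorem 4, we use choice 3 on the two sides for the carrier selected in (13). The two boundary terms cancel.

Let $K>M_0$. In $\mathcal E_i(t_0)$ the levels $v\le K$ contribute at most a constant $C_K$. By (9), the higher levels contribute at most $CY/\ln K$. In the second alternative of (13), Eqs. (10)–(12) therefore give

$$
cY\le C_K+CY/\ln K .
$$

Fixing $K$ large, we obtain $Y\le C$.

## IV. Application of the bounds

### A. Completeness of the model

Suppose that $T^*<\infty$ under the hypotheses of Theorem 2 or Theorem 4. By Section III, the densities have a common upper bound $M$ on $[0,T^*)$. By (9) or (5), $s$ stays in a compact subset of $O$. Also $b_i$ and $\partial_xb_i$ are bounded, and $R\le Cn_i$. A positive lower bound for the densities will therefore contradict the maximality of $T^*$.

*Proof of Theorem 4.* Since $\mu_i\to-\infty$ as $u_i\to0$, the inequality $P\ge0$ forces $j_i\ge0$ when $u_i=0$. The Lipschitz property then gives $j_i\ge-Cu_i$.

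Put $z=-\ln n_i$, so that $J_i/n_i=D_iz_x+b_im_i/n_i$. Testing (7) with $\chi/n_i$, for $\chi\ge0$, we get

$$
\langle z_t,\chi\rangle+\int\frac{J_i}{n_i}\chi_x\,dx=\int\frac{R-J_iz_x}{n_i}\,\chi\,dx-\frac{j_i}{u_i}\chi(0)\le C\int\chi\,dx+C\chi(0).
$$

Thus $z$ is a subsolution of a linear problem (A1) with bounded data. By comparison it is bounded above, which is the required lower bound for $n_i$. ∎

*Proof of Theorem 2.* Here the currents may diverge at zero density, and we proceed in three steps.

i) *The interfacial densities have limits at $T^*$.* Let $G(x,x',t)$ be the Green function of $\partial_t-D_i\partial_x^2$, reflecting at $0$ and absorbing at $L_i$. It satisfies $G+\int|G_{x'}|\,dx'\le Ct^{-1/2}$. Apart from a term fixed by the initial and contact data, $u_i(t)$ equals

$$
\int_0^t\Big[G(0,0,t-t')\,j_i+\int(G_{x'}\,b_im_i-GR)\,dx'\Big]dt' .
$$

By (8) and (17), the interval $(t-\delta,t)$ contributes at most $C\eta+C(1+C_\eta)\sqrt\delta$ for $\delta\le\tau$, uniformly in $t<T^*$. The remaining integral has a limit as $t\to T^*$. Taking first $\eta$ and then $\delta$ small, we conclude that $u_i(t)$ converges.

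ii) *Lower bound away from the junction.* Write the equation as

$$
n_t-Dn_{xx}+\beta n_x+f=0,\qquad\beta=b\,m'(n),\qquad f=b_xm+R\le Cn ,
$$

with $\beta$ bounded. If $D\kappa>\sup|\beta|$, the function $\delta e^{-Ct}(e^{\kappa x}-1)$ is a subsolution for the operator $\partial_t-D\partial_x^2+\beta\partial_x+C$. For small $\delta$ it lies below $n$ initially and at both ends. Hence

$$
n_i(x,t)\ge cx . \tag{18}
$$

Let $Z$ be the set of species with $u_i\to0$ as $t\to T^*$. If $Z$ is empty, comparison with $\delta e^{-Ct}$ gives the required lower bound.

iii) *The set $Z$ is empty.* Suppose that it is not. Let $\varphi(n)=n+n\ln(M/n)$, which is increasing on $(0,M]$. Since $n\varphi'$ and $n\varphi'^2$ are bounded, we have in the weak sense

$$
\varphi(n)_t-D\varphi(n)_{xx}=\frac{Dn_x^2}{n}-\varphi'(n)(\beta n_x+f)\ge-C,
$$

$$
-D\varphi(n)_x\big|_{x=0}=\varphi'(u)(j-bm)\ge\varphi'(u)\,j-C .
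$$

For $i\notin Z$ the potential $\mu_i(u_i)$ is bounded, and for $i\in Z$ the sum $\varphi'(u_i)+\mu_i(u_i)$ is bounded. In addition $|\nabla g\cdot\sigma|\le C(1+|j|)$. Equations (6) and (8) therefore imply

$$
\sum_{i\in Z}\varphi'(u_i)\,j_i\ge P-C(1+|j|)\ge-C .
$$

Consequently the function

$$
W(\xi,t)=\sum_{i\in Z}\sqrt{D_i}\;\varphi\big(n_i(\sqrt{D_i}\,\xi,t)\big)
$$

satisfies $W_t-W_{\xi\xi}\ge-K$ and $-W_\xi(0,t)\ge-K$ for some constant $K>0$.

Since $\varphi(n)/n\to\infty$ as $n\to0$, Eq. (18) gives a small $\xi_0\le1$ such that $W\ge3K\xi$ on $[0,\xi_0]\times[0,T^*)$. The function

$$
\underline W=\delta+K\xi+K\xi^2/2
$$

satisfies the two differential inequalities with equality, and $\underline W\le\delta+W/2$. For small $\delta>0$ it therefore lies below $W$ at $t=0$ and at $\xi=\xi_0$. Testing with $(\underline W-W)_+$ gives $W\ge\underline W$. Then $W(0,t)\ge\delta$, whereas $W(0,t)\to0$ by the definition of $Z$. This contradiction completes the proof. ∎

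### B. A thermodynamically consistent but incomplete model

To prove Theorem 3, take $L^\pm=D_i=1$, $R=N_d=q_0^s=U=0$ and

$$
\mu_k^-=\ln(n/a),\qquad\mu_k^+=\ln n,\qquad\mu_k^s=s_k,\qquad\dot s_k=-j_k^+-j_k^-,
$$

with $q^s=s_2-s_1$ and a small $a>0$ to be chosen. For each carrier let $A^\pm=\mu^s-\mu^\pm$. Up to sign, these are the surface forces of [1]. We set

$$
j^-=(1-\omega)A^--\omega,\qquad j^+=A^++\omega\,[1+(A^-)^2], \tag{19}
$$

where $\omega=\omega(A^+)\in[0,1]$ is smooth, vanishes for $A^+\le1$ and equals $1$ for $A^+\ge2$.

Near equilibrium $j^\pm=A^\pm$, so the equilibrium condition and Onsager's symmetry hold. The entropy production of each carrier is

$$
j^+A^++j^-A^-\ge(A^+)^2+(1-\omega)(A^-)^2+\omega\,[1+(A^-)^2-A^-]\ge\tfrac12|A|^2 .
$$

The second law thus holds strictly, and $|j|\le C(1+P)$.

Take $n_k^-=a$ and $n_k^+=1$ as initial and contact values, and $s_k(0)=4$. The bulks start in mutual equilibrium, and only the surface is overfilled. By uniqueness, the solution is invariant under exchanging the carriers and reversing $V$. Hence $V=0$, and each density obeys the heat equation.

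The boundary kernel

$$
G_0(t)=G(0,0,t)=2\sum_{p\ge0}e^{-(p+1/2)^2\pi^2t}
$$

is decreasing, is at most $(\pi t)^{-1/2}$, and diverges as $t\to0$. Choose a small $t_a$ with $G_0(t_a)\ge1$ and set $a=\int_0^{t_a}G_0\,dt\le1$.

As long as $3<s_k<5$ and $1/2<u^+<2$, we have $2<A^+<6$. Then $j^-=-1$, and

$$
u^-(t)=\int_t^{t_a}G_0\,dt'\ge t_a-t . \tag{20}
$$

It follows that $0<A^-\le5-\ln(t_a-t)$ and $0<j^+\le C(t_a-t)^{-1/4}$, with an absolute constant $C$. Therefore

$$
|u^+-1|=\int_0^tG_0(t-t')\,j^+dt'\le Ct_a^{1/4},\qquad|s_k-4|\le Ct_a^{3/4}.
$$

For small $t_a$, the assumed bounds persist for all $t<\min(t_a,T^*)$. If $T^*>t_a$, Eq. (20) would give $u^-(t_a)=0$, so $T^*\le t_a$. This proves Theorem 3. The discharge of the surface into one bulk supplies the free energy needed to empty the other at the junction.

### C. Thermionic emission and other interfacial laws

In case (S1) let $A=B^{\mathsf T}\nabla g-\mu$, so that $P=j\cdot A$. Three families of charge-conserving laws are covered by our results.

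i) *Activated processes of any order.* For vectors $\alpha,\beta$ of non-negative integers and a constant $\nu>0$, let

$$
j=\nu\,(\beta-\alpha)\big(e^{-\alpha\cdot A}-e^{-\beta\cdot A}\big).
$$

Thermionic emission across a heterojunction, capture by the surface and processes involving several carriers have this form. Here $P\ge0$, and the currents are Lipschitz up to zero density. They are bounded by $Ce^{C|u|}$, because $\mu_i\le C(1+n)$. By Theorem 4, any finite sum of such processes gives a complete model, for both Boltzmann and Fermi–Dirac statistics.

ii) *Laws with a dissipation potential,* as in the gradient formulations of [12, 6]. Let $j=\nabla\Xi(A)$ be locally Lipschitz, with $\Xi\ge0$ convex and $\Xi(0)=0$. Convexity gives $P\ge j\cdot A'-\Xi(A')$ for every $A'$, and the choice $A'=j/(\eta|j|)$ yields (8). Theorem 2 therefore applies. This includes the linear Onsager laws with electron–hole cross coefficients, whose currents diverge at zero density.

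iii) *Independent channels.* Suppose that $j_i$ depends only on $A_i$ and that $j_iA_i\ge0$. Then $|j_i|\le\eta j_iA_i$ whenever $|A_i|\ge1/\eta$, so (8) holds. Theorem 2 applies without any monotonicity or growth assumption.

## V. Conclusions

We have separated the two ways in which the thermodynamic model of a junction could break down. For constant diffusion coefficients, unbounded accumulation of carriers is excluded by the second law, with a bound that does not depend on the transmission kinetics. Depletion is not excluded, even when Onsager's symmetry is added. It is excluded by the superlinearity condition (8), and the example (19) shows that a linear bound would not suffice. Condition (8) may therefore be added to the restrictions of [1] as a test for a proposed boundary condition.

For degenerate semiconductors with constant mobilities, completeness holds for laws regular at zero density. It requires no growth restriction for pure transmission, and at most exponential growth otherwise. We have not determined whether that last restriction, or the bound (5) for discrete traps, can be removed. The proofs use the one-dimensional geometry in an essential way, and they do not address the approach to a steady state.

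## Appendix: On local existence and uniqueness

Consider the linear problem

$$
n_t=(an_x-f)_x+f_0,\qquad(-an_x+f)|_{x=0}=j(t),\qquad n(L,t)=n^c, \tag{A1}
$$

with $a\ge c$, bounded measurable $a,f,f_0,j$, and compatible Lipschitz initial data. Subtracting $j$ from $f$ and reflecting at $x=0$ turns it into a Dirichlet problem. This has a unique weak solution, which is bounded and Hölder continuous up to the boundary. The exponent and the norm depend only on the domain, the time interval and the bounds of the data [13, Ch. III, §§4, 7, 10].

If $a$ is continuous, then also $n_x\in L^4$. Indeed, for $z=\int_0^x(n-n^c)\,dx'$ the expression $z_t-az_{xx}$ is bounded, and $z(0,t)=z_x(L,t)=0$. After reflection at $L$, this is a Dirichlet problem with a continuous leading coefficient. It is uniquely solvable in $W_p^{2,1}$ for $p=2$ and $p=4$ [13, Ch. IV, Theorem 9.1].

To prove existence, project $n$ and $s$ onto a compact box in $(0,\infty)^4\times O$ containing the initial values in its interior. Use the projected values in $D,m,R,j,\sigma$ and in Poisson's equation. Given continuous $(\bar n,\bar s)$ on $[0,T]$, evaluate these coefficients, solve (A1) for each species and integrate $\dot s=\sigma$. The resulting map has relatively compact range by the Hölder estimate, and it is continuous by uniqueness for (A1). Schauder's theorem gives a fixed point, which solves the original model until it leaves the box.

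To prove uniqueness, let $\delta n$ and $\delta s$ be the differences of two solutions, and let $\|\cdot\|$ be the $L^2$ norm in $x$, taken over all species. Testing with $\delta n$ gives, for $\Delta=\|\delta n\|^2+|\delta s|^2$,

$$
\dot\Delta+c\|\delta n_x\|^2\le C\|n_x\|\,\|\delta n\|_\infty\|\delta n_x\|+C\|\delta n\|_\infty^2+C\Delta .
$$

Since $\|\delta n\|_\infty^2\le2\|\delta n\|\,\|\delta n_x\|$, Young's inequality yields $\dot\Delta\le C(1+\|n_x\|^4)\Delta$. The coefficient is integrable in time, so $\Delta=0$.

Finally, suppose that the solution stays in a compact subset of $(0,\infty)^4\times O$ up to a finite $T^*$. The construction with a larger box and $T>T^*$ then extends it beyond $T^*$. This proves the continuation criterion of Section II.
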